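\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bs}{\mathbb{N}^\omega}
\newcommand{\s}{\subseteq}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\WO}{\mathrm{WO}}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{ex}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{A short proof of the classification of the notions of universal
Baireness and of reflection in Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

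\begin{document}
\maketitle

\begin{abstract}
Elekes and P\'alfy sorted the definitions of a universally Baire subset of a
Polish space into four groups of equivalent ones, and separated the groups under
the Continuum Hypothesis. We give a short, self-contained proof of this theorem.
All the equivalences, including those for $\sigma$-compact spaces, follow from
one lifting lemma and an elementary compactification of $\lambda^\omega$.

We also shorten the proof of their theorem that, in the Miller model, failure of
the property of Baire reflects to a nowhere dense Cantor set. The key step
becomes a single tree construction.

Finally, we observe that Polish domains and arbitrary domains can be told apart
in $ZFC$.
\end{abstract}

\tableofcontents

\section{Introduction}

A set is universally Baire when its continuous preimages have the property of
Baire. What this means depends on the spaces that are admitted as domains, and
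many choices are in use.

\begin{definition}
For a class $\F$ of topological spaces, a subset $A$ of a Polish space $X$ is
\emph{$\F$-universally Baire} if, whenever $Y\in\F$ and $f:Y\to X$ is
continuous, $f^{-1}(A)$ has the property of Baire in $Y$.
\end{definition}

Our main goal is a simple proof of the following classification, due to Elekes
and P\'alfy \cite[Theorem 4.1]{EP} and incorporating earlier results from
\cite{FMW,Fr}.

\begin{theorem}\label{t:main}
Let $X$ be a Polish space. Within each of the following four groups, all the
listed classes $\F$ give the same $\F$-universally Baire subsets of $X$.
\begin{itemize}
\item[{\rm(T)}] All topological spaces; Hausdorff spaces; spaces with a regular
open basis; \v{C}ech-complete spaces; metrizable spaces; completely metrizable
spaces; $\{\lambda^\omega\mid\lambda\text{ is a cardinal}\}$;
$\{\lambda^\omega\mid\lambda\text{ is an infinite cardinal}\}$; ordered spaces.
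\item[{\rm(P)}] Polish spaces; $\{\bs\}$.
\item[{\rm(K)}] Compact spaces; compact Hausdorff spaces.
\item[{\rm(C)}] Compact metrizable spaces; $\{2^\omega\}$.
\end{itemize}
The four resulting properties satisfy
\[
\mathrm{(T)}\Rightarrow\mathrm{(P)}\Rightarrow\mathrm{(C)}
\qquad\text{and}\qquad
\mathrm{(T)}\Rightarrow\mathrm{(K)}\Rightarrow\mathrm{(C)},
\]
and under the Continuum Hypothesis (CH) no two of them are equivalent for all $X$.
\end{theorem}

We use the letters (T), (P), (K), (C) for these four properties throughout. The
same argument gives the companion result \cite[Theorem 5.1]{EP}.

\begin{theorem}\label{t:sigma}
For subsets of $\sigma$-compact Polish spaces,
$\mathrm{(T)}\Leftrightarrow\mathrm{(K)}\Rightarrow
\mathrm{(P)}\Leftrightarrow\mathrm{(C)}$. Under CH the middle implication cannot
be reversed.
\end{theorem}

The idea is to avoid comparing the classes with one another. A continuous map $f$
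on an arbitrary space is replaced, once and for all, by a map $g$ on
$\lambda^\omega$ through which $f$ factors on a comeager set. Each class then
only has to contain $\lambda^\omega$ or a suitable compactification of it.

We also reprove the two remaining principal results of that paper,
\cite[Theorems 9.1 and 10.1]{EP}.

\begin{theorem}\label{t:refl}
In the Miller model, every subset $A$ of a Polish space $X$ that lacks the
property of Baire admits a nowhere dense Cantor set $C\s X$ such that $A\cap C$
lacks the property of Baire in $C$.
\end{theorem}

\begin{theorem}\label{t:equiv}
In the Miller model, $\mathrm{(P)}\Leftrightarrow\mathrm{(C)}$ for subsets of
every Polish space.
\end{theorem}

Section \ref{s:history} describes the earlier proofs and what we borrow from them.
Theorem \ref{t:main} is proved in Section \ref{s:main}, Theorem \ref{t:sigma} in
Section \ref{s:sigma}, and the other two in Section \ref{s:miller}. In Section
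\ref{s:zfc} we separate (P) from (T) and (K) without CH.

\section{Notations and preliminaries}

Our reference for descriptive set theory is \cite{Ke}. The letter $X$ always
denotes a Polish space, with a fixed complete metric $d\le1$. Other spaces need
not satisfy any separation axiom. An \emph{ordered space} is a linearly ordered
set with its order topology. Cardinals are discrete, and $\lambda^\omega$ carries
the product topology. For a finite sequence $s$ we write $|s|$ for its length and
$[s]$ for the set of its infinite extensions.

We abbreviate ``property of Baire'' to BP. A set is \emph{everywhere nonmeager}
if it meets each nonempty open set in a nonmeager set.

\begin{fact}\label{f:bp}
Let $Z$ be a topological space and $D,E\s Z$.
\begin{itemize}
\item[{\rm(a)}] $E$ has the BP iff $E\cap G$ is relatively open in $G$ for some
comeager $G\s Z$.
\item[{\rm(b)}] If $D$ is dense and $E$ has the BP in $Z$, then $E\cap D$ has the
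BP in $D$.
\item[{\rm(c)}] If $D$ is closed and $E\cap D$ has the BP in $D$, then $E\cap D$
has the BP in $Z$.
\end{itemize}
\end{fact}

Here (a) restates the definition. Part (b) holds because a nowhere dense set has
nowhere dense trace on a dense subspace, and (c) because a nowhere dense subset
of a subspace is nowhere dense in the whole space.

An uncountable subset of $\bs$ is a \emph{Luzin set} if all its meager subsets are
countable. An uncountable subset of $\R$ is a \emph{Sierpi\'nski set} if all its
null subsets are countable. CH provides sets of both kinds. The \emph{density
topology} on $\R$ refines the usual one, and its sets with the BP are exactly the
Lebesgue measurable sets \cite[Chapter 22]{Ox}.

\section{A brief overview of the earlier proofs}\label{s:history}

Feng, Magidor and Woodin \cite{FMW} showed that for subsets of $\bs$ the spaces
$\lambda^\omega$ suffice as domains, along with their characterization of
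universal Baireness by trees and forcing. Fremlin \cite{Fr} treated
\v{C}ech-complete domains. Recently Guo \cite{Guo} studied the connection between
the topological definition and the definition by trees in $ZF$.

In \cite{EP} the four groups are handled by different methods. Group (T) rests on
Theorems 1E and 1K of \cite{Fr}, group (P) on the structure of perfect Polish
spaces, group (K) on Theorem 1E again, and group (C) on irreducible maps and the
BP of analytic sets. The $\sigma$-compact case needs a further embedding into the
Hilbert cube. Lemmas \ref{l:lift} and \ref{l:comp} below replace all of these.

The ingredients of Lemma \ref{l:lift} are classical. Letting $\lambda^\omega$ run
through the decreasing sequences of open sets is the topological form of the fact
that the L\'evy collapse absorbs small forcings, which underlies the role of
$\lambda^\omega$ in \cite{FMW}. The maximal disjoint families come from Oxtoby's
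analysis of the Banach--Mazur game \cite{OxBM}. The use of Luzin and Sierpi\'nski
sets is taken from \cite{EP}, except that we detect nonmeasurability with the
density topology rather than by quoting \cite[1C]{Fr}.

Bartoszy\'nski \cite{Ba}, developing an idea of Judah and Shelah \cite{JS}, proved
that in the Miller model every nonmeager subset of $\bs$ is nonmeager in some
Cantor set. Burke and Miller \cite{BM} obtained the consistency of this statement
by oracle forcing. The proof of Theorem \ref{t:refl} in \cite{EP} follows
unpublished work of Szl\'adek: two separate fusions show that a certain set of
reals is nonmeager and analytic. Our Lemma \ref{l:step} is closer to \cite{Ba},
from which we take the Cantor set $C_m$, the idea of pruning a tree along a generic
point, and the overall plan of the iteration. It does without the names for
Cohen--Miller conditions and the elementary submodel of \cite{Ba}, and without
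the analyticity argument of \cite{EP}.

\section{The four notions in arbitrary Polish spaces}\label{s:main}

\subsection{Auxiliary lemmas}

\begin{lemma}[Lifting]\label{l:lift}
Let $\lambda$ be an infinite cardinal, $Y$ a nonempty space with a basis of size at
most $\lambda$, and $f:Y\to X$ continuous. There is a continuous
$g:\lambda^\omega\to\overline{f(Y)}$ such that for every comeager
$G\s\lambda^\omega$ there are a comeager $H\s Y$ and a continuous $h:H\to G$ with
\[
f|_H=g\circ h.
\]
Consequently, if $A\s X$ and $g^{-1}(A)$ has the BP, then so does $f^{-1}(A)$.
\end{lemma}

\begin{proof}
Put $U_\emptyset=Y$. Given $U_s$ for some $s\in\lambda^{<\omega}$, let
$(U_{s\conc\alpha})_{\alpha<\lambda}$ list, possibly with repetitions, all nonempty
basic open sets $U\s U_s$ with $\diam f(U)\le2^{-|s|-1}$. As $f$ is continuous,
every nonempty open subset of $U_s$ contains some $U_{s\conc\alpha}$. Let $g(z)$ be
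the unique point of $\bigcap_n\overline{f(U_{z|n})}$. Then
$\diam g([s])\le2^{-|s|}$, so $g$ is continuous.

Let $G\supseteq\bigcap_nD_n$, where the $D_n\s\lambda^\omega$ are dense and open.
Put $S_0=\{\emptyset\}$. Among the sequences $t$ that properly extend a member of
$S_n$ and satisfy $[t]\s D_n$, choose a maximal family $S_{n+1}$ for which the sets
$U_t$ are pairwise disjoint.

By induction, the open set $H_n=\bigcup_{t\in S_n}U_t$ is dense in $Y$. Indeed,
suppose that a nonempty open set $U$ misses $H_{n+1}$. It meets $U_s$ for some
$s\in S_n$, so it contains some $U_{s\conc\alpha}$. An extension $t$ of
$s\conc\alpha$ with $[t]\s D_n$ could then be added to $S_{n+1}$, contradicting
maximality.

Let $H=\bigcap_nH_n$. For $y\in H$ let $t_n(y)$ be the unique $t\in S_n$ with
$y\in U_t$. By uniqueness $t_{n+1}(y)$ properly extends $t_n(y)$, so
$h(y)=\bigcup_nt_n(y)$ is a point of $\bigcap_nD_n\s G$. Each $t_n$ is locally
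constant on $H$, so $h$ is continuous. Finally, $f(y)\in f(U_{t_n(y)})$ for all
$n$, so $g(h(y))=f(y)$.

For the last assertion choose $G$ so that $g^{-1}(A)\cap G$ is open in $G$. Then
$f^{-1}(A)\cap H=h^{-1}(g^{-1}(A))$ is open in $H$, and Fact \ref{f:bp}(a) applies.
\end{proof}

Let $\lambda^*$ be the one-point compactification of the infinite discrete space
$\lambda$.

\begin{lemma}\label{l:comp}
Every continuous map $g$ from $\lambda^\omega$ into a compact set $K\s X$ extends
to a continuous $\bar g:Z\to K$, where $Z$ is a compact Hausdorff space in which
$\lambda^\omega$ is dense. If $\lambda=\omega$, then $Z$ can be taken homeomorphic
to $2^\omega$.
\end{lemma}

\begin{proof}
Choose finite sets $F_n\s K$ such that the open balls $B(x,2^{-n})$, $x\in F_n$,
cover $K$. For $z\in\lambda^\omega$ take the shortest $s\s z$ for which $g([s])$
lies in one of these balls, and let $g_n(z)$ be the first $x\in F_n$ that works for
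$s$. Then $g_n$ is locally constant and $d(g_n(z),g(z))<2^{-n}$.

Embed $\lambda^\omega$ into $(\lambda^*)^\omega\times\prod_nF_n$ by
$z\mapsto(z,g_0(z),g_1(z),\dots)$, and let $Z$ be its closure. The projections
$\bar g_n:Z\to F_n$ extend the $g_n$, so by density
$d(\bar g_n,\bar g_{n+1})\le2^{-n+1}$ on $Z$. Their uniform limit $\bar g$ extends
$g$.

The space $Z$ is compact, Hausdorff and zero-dimensional. It has no isolated
points, since its dense subspace $\lambda^\omega$ has none. For $\lambda=\omega$ it
is also metrizable, hence homeomorphic to $2^\omega$ by Brouwer's theorem
\cite[Theorem 7.4]{Ke}.
\end{proof}

\subsection{Positive results}

\begin{claim}\label{c:test}
Let $A\s X$ and let $f:Y\to X$ be continuous. Then $f^{-1}(A)$ has the BP in each
of the following cases.
\begin{itemize}
\item[{\rm(a)}] $A$ is $\{\lambda^\omega\}$-universally Baire, where $\lambda$ is
infinite and $Y$ has a basis of size at most $\lambda$.
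\item[{\rm(b)}] $A$ is compact Hausdorff-universally Baire, and $f(Y)$ lies in a
$\sigma$-compact subset of $X$.
\item[{\rm(c)}] $A$ is $\{2^\omega\}$-universally Baire, $Y$ is second countable,
and $f(Y)$ lies in a $\sigma$-compact subset of $X$.
\end{itemize}
\end{claim}

\begin{proof}
We may assume $Y\ne\emptyset$. Case (a) is immediate from Lemma \ref{l:lift}.

In (b) and (c), suppose first that $f(Y)$ lies in a compact set $K$. Take
$g:\lambda^\omega\to K$ from Lemma \ref{l:lift}, with $\lambda=\omega$ in case (c),
and extend it to $\bar g:Z\to K$ by Lemma \ref{l:comp}. By assumption
$\bar g^{-1}(A)$ has the BP in $Z$. Hence $g^{-1}(A)$ has the BP by Fact
\ref{f:bp}(b), and so does $f^{-1}(A)$. If $f(Y)\s\bigcup_nK_n$ with $K_n$ compact,
apply this to each closed subspace $f^{-1}(K_n)$ and use Fact \ref{f:bp}(c).
\end{proof}

\begin{proof}[Proof of the implications in Theorem \ref{t:main}]
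Enlarging $\F$ strengthens the property. This gives the four arrows, and within
each group it suffices to derive the property for the largest class from the
others.

Group (P) is settled by Claim \ref{c:test}(a) with $\lambda=\omega$. Groups (K) and
(C) are settled by Claim \ref{c:test}(b) and (c), since a continuous image of a
compact space is compact.

For group (T), by Claim \ref{c:test}(a) we only need each listed class to contain a
copy of $\lambda^\omega$ for every infinite $\lambda$. This space is completely
metrizable, has a clopen basis, and is \v{C}ech-complete, being $G_\delta$ in
$(\lambda^*)^\omega$. To see that it is an ordered space, give the set $\lambda$ a
linear order without endpoints (for instance that of $\lambda\times\mathbb Z$), and
order $\lambda^\omega$ lexicographically. If $x<z<y$, then $[z|n]\s(x,y)$ for large
$n$. Conversely, lowering and raising the coordinate $z(n)$ gives $x<z<y$ with
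$(x,y)\s[z|n]$. So the order topology is the product topology.
\end{proof}

\subsection{Consistent negative results}

\begin{ex}\label{e:L}
A Luzin set $L\s\bs$ satisfies {\rm(K)} but not {\rm(P)}.
\end{ex}

\begin{proof}
If $Y$ is compact and $f:Y\to\bs$ is continuous, then $f(Y)$ is nowhere dense. So
$L\cap f(Y)$ is countable and $f^{-1}(L)$ is $F_\sigma$. But $L$ itself lacks the
BP: it is nonmeager, and a nonmeager set with the BP contains a Cantor set, which
is uncountable and nowhere dense.
\end{proof}

\begin{ex}\label{e:S}
A Sierpi\'nski set $S\s\R$ satisfies {\rm(P)} but not {\rm(K)}.
\end{ex}

\begin{proof}
Let $Y$ be Polish and $f:Y\to\R$ continuous. Cover the image of a countable dense
subset of $Y$ by a null $G_\delta$ set $N$. Then $f^{-1}(N)$ is comeager, and on it
$f^{-1}(S)$ agrees with the $F_\sigma$ set $f^{-1}(S\cap N)$. Thus (P) holds.

The set $S$ is not measurable: it is not null, and a set of positive measure has an
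uncountable null subset. So $S$ lacks the BP in the density topology. Claim
\ref{c:test}(b), applied to the identity from the density topology to $\R$, shows
that (K) fails.
\end{proof}

Of the four properties, $L$ has exactly (K) and (C), and $S$ has exactly (P) and
(C). These two sets distinguish all six pairs, which finishes the proof of Theorem
\ref{t:main}.

\section{The two notions in $\sigma$-compact Polish spaces}\label{s:sigma}

\begin{proof}[Proof of Theorem \ref{t:sigma}]
If $X$ is $\sigma$-compact, the condition on $f(Y)$ in Claim \ref{c:test} is
automatic. So part (b) gives $\mathrm{(K)}\Rightarrow\mathrm{(T)}$ and part (c)
gives $\mathrm{(C)}\Rightarrow\mathrm{(P)}$. The rest is contained in Theorem
\ref{t:main} and Example \ref{e:S}.
\end{proof}

\section{Reflection in the Miller model}\label{s:miller}

Conditions of the Miller forcing $\M$ are nonempty trees of strictly increasing
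finite sequences from $\N$, in which every node has either one or infinitely many
immediate successors, and every node has an extension of the latter, \emph{branching},
kind. The order is inclusion. We write $\stem(p)$ for the shortest branching node of
$p$, and $p[\sigma]$ for the set of nodes of $p$ comparable with $\sigma$. The
generic branch $m$ determines a Cantor set
\[
C_m=\{x\in\bs\mid x(i)\le m(i)\text{ for all }i\}.
\]
For $t\in\N^{<\omega}$ we write $t\le m$ if $t(i)\le m(i)$ for all $i<|t|$, that is,
if $[t]\cap C_m\neq\emptyset$.

\subsection{Adding one Miller real}

\begin{lemma}\label{l:step}
If $B\s\bs$ is everywhere nonmeager, then $\M$ forces that $B\cap C_{\dot m}$ is
everywhere nonmeager in $C_{\dot m}$.
\end{lemma}

\begin{proof}
Let $p$ force that $s\le\dot m$ and that $\dot F_0,\dot F_1,\dots$ are nowhere dense
subsets of $C_{\dot m}$. It suffices to find $c\in B\cap[s]$ and $q\le p$ forcing
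$c\in C_{\dot m}\setminus\bigcup_n\dot F_n$.

Call a pair $(p',t)$ \emph{good} if $p'\Vdash t\le\dot m$ and
$|t|\ge|\stem(p')|$. The second requirement can always be met, without spoiling the
first, by appending zeros to $t$. So we may assume that $(p,s)$ is good.

We define good pairs $(p_u,t_u)$ for $u\in\omega^{<\omega}$, starting from
$(p_\emptyset,t_\emptyset)=(p,s)$, and write $\sigma_u=\stem(p_u)$. Given
$(p_u,t_u)$, list all finite extensions of $t_u$ as $r_0,r_1,\dots$. Choose
$j_0<j_1<\dots$ such that $\sigma_u\conc j_k\in p_u$ and $j_k$ exceeds every entry of
$r_k$. Then $p_u[\sigma_u\conc j_k]$ forces $r_k\le\dot m$: for $i<|\sigma_u|$ we
have $r_k(i)=t_u(i)$, and for $i\ge|\sigma_u|$ it forces $\dot m(i)\ge j_k$. Since
$\dot F_{|u|}$ is forced to be nowhere dense in $C_{\dot m}$, there is a good pair
$(p_{u\conc k},t_{u\conc k})$ with
\begin{equation}\label{eq:step}
p_{u\conc k}\le p_u[\sigma_u\conc j_k],\qquad t_{u\conc k}\supseteq r_k,\qquad
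p_{u\conc k}\Vdash[t_{u\conc k}]\cap\dot F_{|u|}=\emptyset .
\end{equation}

For all $u$ and $l$ the open set $\bigcup_{k\ge l}[t_{u\conc k}]$ is dense in
$[t_u]$. As $B\cap[s]$ is nonmeager, it contains a point $c$ that lies in each of
these countably many sets for which $c\in[t_u]$. In other words,
\[
T=\{u\in\omega^{<\omega}\mid t_u\s c\}
\]
is a nonempty tree in which every node has infinitely many immediate successors.

Let $q$ consist of the initial segments of the $\sigma_u$, $u\in T$. By
\eqref{eq:step} the nodes $\sigma_{u\conc k}$ extend distinct immediate successors of
$\sigma_u$. Hence $q$ is a Miller tree whose branching nodes are the $\sigma_u$,
$u\in T$. Moreover $q[\sigma_u]\le p_u$ for $u\in T$, because $\sigma_v\in p_v\s p_u$
for $v\supseteq u$. In particular $q\le p$.

Fix $n$. The conditions $q[\sigma_u]$ with $u\in T$ and $|u|=n+1$ form a maximal
antichain below $q$. Each of them forces $t_u\le\dot m$ and
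$[t_u]\cap\dot F_n=\emptyset$, where $t_u\s c$ and $|t_u|\ge|\sigma_u|>n$. So $q$
forces $c(n)\le\dot m(n)$ and $c\notin\dot F_n$, as required.
\end{proof}

\subsection{The iteration}

Let $V$ satisfy CH, let $(\PP_\alpha)_{\alpha\le\omega_2}$ be the countable support
iteration of $\M$, and let $V_\alpha$ be the extension by $\PP_\alpha$. The
\emph{Miller model} is $V_{\omega_2}$. Like \cite{Ba} and \cite{EP}, we use two
textbook facts about it. Both are in \cite{BJ}; for the second see Theorems 6.3.20
and 7.3.46 there.
\begin{itemize}
\item[(M1)] $\PP_{\omega_2}$ is proper and has the $\aleph_2$-chain condition, and CH
holds in $V_\alpha$ for $\alpha<\omega_2$. If $\alpha$ has uncountable cofinality,
then each real of $V_\alpha$ lies in some $V_\beta$ with $\beta<\alpha$.
\item[(M2)] A subset of $2^\omega$ that belongs to $V_\alpha$ and is nonmeager there
remains nonmeager in $V_{\omega_2}$.
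\end{itemize}

We obtain the simultaneous form of reflection from \cite[Section 8]{EP}.

\begin{theorem}\label{t:sim}
In the Miller model, let $A^\xi$ $(\xi<\omega_1)$ be everywhere nonmeager subsets of
a nonempty Polish space $X$ without isolated points. Then there is a nowhere dense
Cantor set $C\s X$ in which every $A^\xi\cap C$ is everywhere nonmeager.
\end{theorem}

\begin{proof}
Such an $X$ has a dense $G_\delta$ subset homeomorphic to $\bs$ (see the proof of
\cite[Proposition 2.1]{BM}), and compact subsets of $\bs$ are nowhere dense. So we
may assume $X=\bs$. In $V$, fix a sequence of names $\dot A^\xi$ for the sets
$A^\xi$, each forced to be everywhere nonmeager.

For $\beta<\omega_2$ only $\aleph_1$ meager $F_\sigma$ sets are coded in $V_\beta$.
So for each $\xi$ we can choose, in $V$, $\aleph_1$ names for elements of
$\dot A^\xi$ such that the set $\dot B^\xi_\beta$ of these elements is forced to meet
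$[s]\setminus M$ for every $s\in\N^{<\omega}$ and every meager $F_\sigma$ set $M$
coded in $V_\beta$. By the chain condition, all these names, for all $\xi$, can be
taken to be $\PP_{\pi(\beta)}$-names for some $\pi(\beta)<\omega_2$.

Take $\alpha<\omega_2$ of cofinality $\omega_1$ and closed under $\pi$. Then
$B^\xi=\bigcup_{\beta<\alpha}B^\xi_\beta$ is a subset of $A^\xi$ that belongs to
$V_\alpha$, and by (M1) it is everywhere nonmeager there. Let $m$ be the Miller real
added at stage $\alpha$. By Lemma \ref{l:step}, every $B^\xi\cap C_m$ is everywhere
nonmeager in $C_m$ in $V_{\alpha+1}$. By (M2), applied to the Cantor set $C_m$, this
persists in $V_{\omega_2}$. So $C=C_m$ works.
\end{proof}

\subsection{The non-Baire property and Polish domains}

\begin{proof}[Proof of Theorem \ref{t:refl}]
The basic open sets in which $A$ or $X\setminus A$ is meager cannot have dense union,
for then $A$ would have the BP. So there is a nonempty open set $U$ in which both $A$
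and $X\setminus A$ are everywhere nonmeager, and such a $U$ has no isolated points.
Theorem \ref{t:sim} gives a nowhere dense Cantor set $C\s U$ in which both sets are
everywhere nonmeager. Then $A\cap C$ lacks the BP in $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:equiv}]
Suppose that $A$ fails (P), as witnessed by $f:Y\to X$ with $Y$ Polish. By Theorem
\ref{t:refl} there is a Cantor set $C\s Y$ in which $f^{-1}(A)\cap C$ lacks the BP.
Then $f|_C$ witnesses that $A$ fails (C). The converse is part of Theorem \ref{t:main}.
\end{proof}

\section{Concluding remarks}\label{s:zfc}

Nothing above depends on this section. We show that the Sierpi\'nski set, and with it
all use of measure, can be replaced by a set that exists in $ZFC$. The argument
combines the boundedness theorem with the well-known use of stationary sets in
$\omega_1^\omega$ (see \cite{FK}), and it may well be folklore.

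Let $\WO\s2^{\omega\times\omega}$ be the set of well-orderings of $\omega$. It is
coanalytic, the orderings of any fixed type form a Borel set, and the order types in
an analytic subset of $\WO$ are bounded below $\omega_1$ \cite[Chapter 25]{Je}. For
$E\s\omega_1$ let $W_E$ be the set of well-orderings whose type lies in $E$.

\begin{ex}\label{e:W}
If $E$ and $\omega_1\setminus E$ are stationary, then $W_E$ satisfies {\rm(P)} but
neither {\rm(T)} nor {\rm(K)}.
\end{ex}

\begin{proof}
Let $Y$ be Polish and $f:Y\to2^{\omega\times\omega}$ continuous. The coanalytic set
$f^{-1}(\WO)$ has the BP, so it is the union of a Borel set $B$ and a meager set. The
order types in the analytic set $f(B)$ lie below some $\alpha<\omega_1$. Hence
$f^{-1}(W_E)$ differs by a meager set from the Borel set
$B\cap f^{-1}(W_{E\cap\alpha})$. This proves (P).

For $z\in\omega_1^\omega$ let $g(z)\in\WO$ put $i$ before $j$ iff $(z(i),i)$
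lexicographically precedes $(z(j),j)$. The map $g$ is continuous. If the range of $z$
is an ordinal $\alpha$, then the type of $g(z)$ lies between $\alpha$ and
$\omega\cdot\alpha$.

Let $s\in\omega_1^{<\omega}$ and let $D_n\s\omega_1^\omega$ be dense open sets. Choose
$e_n(t)\supseteq t$ with $[e_n(t)]\s D_n$ for all $n$ and $t\in\omega_1^{<\omega}$. For
club many $\alpha>0$ we have $\omega\cdot\alpha=\alpha$, $s\in\alpha^{<\omega}$, and
$\alpha^{<\omega}$ is closed under all the $e_n$. For such an $\alpha$, extend $s$ by
alternately applying $e_n$ and appending the $n$th term of an enumeration of $\alpha$.
We get $z\in[s]\cap\bigcap_nD_n$ such that $g(z)$ has type $\alpha$. Since $\alpha$ can
be chosen in $E$ or outside $E$, both $g^{-1}(W_E)$ and its complement are everywhere
nonmeager. So (T) fails, and by Theorem \ref{t:sigma} so does (K).
\end{proof}

\section{An open problem}

Six questions in \cite[Section 14]{EP} ask for $ZFC$ examples separating the four
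notions. Example \ref{e:W} answers the four that ask for a set with (P) or (C) but
without (T) or (K). By Theorem \ref{t:equiv} there is no $ZFC$ example with (K) but
without (P). We do not know the answer to the remaining one.

\begin{question}
Does $ZFC$ prove that {\rm(K)} is strictly weaker than {\rm(T)}?
\end{question}

\end{document}
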